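# Sharp short-time large deviations and a dynamical phase transition of the constrained random acceleration process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the distribution $P(A)$ of $\mathcal A=\int_0^{t_f}x^n(t)\,dt$, $n\ge2$, for the process $x^{(m)}(t)=\sqrt{2D}\,\xi(t)$, $m\ge2$, which includes random acceleration ($m=2$). The particle starts from rest at the origin and is conditioned to reach $x_f>0$, with its final derivatives either zero (total constraint) or free (partial constraint). We prove that the optimal path is unique and nondegenerate for all $A>0$ when $n$ is even, and for all $A$ above the typical value when $n$ is odd. This gives $P(A)$ at short times together with its pre-exponential factor. For random acceleration the formula holds for every $n$ and all but isolated values of $A$. For $n\ge3$ the rate function has exactly one inflection point above the typical value. The essential singularity at $A\to0$ reported earlier exists only for even $n$. For odd $n$ we find instead a first-order dynamical phase transition. We prove that it occurs for every odd $n\ge5$ for totally constrained random acceleration, and for all large odd $n$ for any $m$ and either constraint.

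## I. Introduction

A particle pushed by a white-noise force is the case $m=2$ of the Langevin equation
$$x^{(m)}(t)=\sqrt{2D}\,\xi(t),\qquad \langle\xi(t)\xi(t')\rangle=\delta(t-t'). \tag{1}$$
This case, the random acceleration process (RAP), is a basic non-Markov process and a model of semiflexible polymers [1]. A trajectory has weight $e^{-S}$, with $S=\frac1{4D}\int_0^{t_f}[x^{(m)}]^2dt$. The optimal fluctuation method (OFM) estimates the probability of a rare event at short times from the least action compatible with it.

Corrections to the OFM are known in general form, on the assumption that the minimizer is unique and nondegenerate [2,3]. For a nonconvex constraint, verifying this assumption is the main difficulty. Sharp tails are available for $L^p$ norms of Brownian motion and bridge [4], and for the supremum and $L^2$ norms of unconditioned integrated Brownian motions [5]. The quadratic functional of the RAP is covered by the exact propagator in a harmonic potential [6]. Prefactors and phase transitions have also been studied at long times, for the Ornstein–Uhlenbeck process [7,8] and for drifted Brownian motion [9].

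Meerson [10] applied the OFM to first-passage functionals of the RAP, and Tian, Chen and Li [11] treated higher $m$ for $n=0,1$. The work closest to ours is by Chen, Tian and Li [12], who considered $\mathcal A=\int_0^{t_f}x^ndt$ for the RAP with a prescribed endpoint. They found the exponent of $P(A)$ analytically for $n=1,2$ and by numerical shooting for $n\ge3$. For $n=2$ they met several stationary paths with the same $A$ and selected one by comparing actions. They reported $-\ln P\sim A^{-3}$ as $A\to0$ for all $n\ge2$, and proposed $m>2$ as an open direction.

In this work we take the boundary data used in Ref. [12] for $n\ge2$, and prove the following for every $m\ge2$ and both constraints.

1. The optimal path is unique and nondegenerate for all $A>0$ if $n$ is even, and for all $A$ at or above the typical value if $n$ is odd. The rate function is analytic there. On this range it has no inflection point for $n=2$ and exactly one for $n\ge3$.
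2. On this range $P(A)$ is given by Eq. (16), whose relative error vanishes as $t_f^{2m-1}$. For the RAP with odd $n$, Eq. (16) also holds below the typical value, apart from isolated points.
3. The singularity $-\ln P\sim A^{-(2m-1)}$ holds for even $n$ and fails for every odd $n$.
4. For all sufficiently large odd $n$, the optimal path jumps and the rate function has a corner at some $A_c$ between zero and the typical value. For the totally constrained RAP this happens for every odd $n\ge5$.

Our tools are classical: counting sign changes [13], continuation of solution curves [14,15], and a Pohozaev-type identity related to the first integral used in Ref. [10]. The new step in the uniqueness proof is to linearize that identity. This controls the optimal path even where it is a saddle point of the Lagrange-modified action.

## II. Optimal paths for the constrained process

### A. Total and partial constraints

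We measure time in units of $t_f$ and position in units of $x_f$, and define
$$\epsilon=\frac{2Dt_f^{2m-1}}{x_f^2},\quad a=\frac{A}{x_f^nt_f},\quad F(x)=\int_0^1x^ndt,\quad E(x)=\frac12\int_0^1[x^{(m)}]^2dt. \tag{2}$$
Then $S=E/\epsilon$. Besides $x(1)=1$, stationary paths obey the $2m-1$ homogeneous conditions
$$x^{(j)}(0)=0\ \ (0\le j<m),\qquad x^{(j)}(1)=0\ \ \begin{cases}1\le j\le m-1,&\text{total},\\ m\le j\le 2m-2,&\text{partial}.\end{cases} \tag{3}$$
In the partial case the last conditions arise from the variation and are not imposed on the random paths.

Put $\mathcal L=(-1)^md^{2m}/dt^{2m}$ and $\Gamma f=(-1)^mf^{(2m-1)}(1)$. If $f$ and $\phi$ obey Eq. (3), integration by parts gives
$$\int_0^1\phi\,\mathcal Lf\,dt=\int_0^1f^{(m)}\phi^{(m)}dt+\phi(1)\,\Gamma f. \tag{4}$$

The path of least action is the polynomial $h$ of degree below $2m$ that obeys Eq. (3) and $h(1)=1$. We have $h'\propto t^{m-1}(1-t)^{m-1}$ for the total constraint and $h^{(m)}\propto(1-t)^{m-1}$ for the partial one. So $h$ increases strictly and $h^{(m)}(0)>0$. The typical value of $a$ is $a_p=F(h)$.

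Let $\mathcal H$ be the Hilbert space of admissible deviations $u=x-h$, with $\|u\|^2=2E(u)$. Equation (4) gives $E(h+u)=E(h)+\frac12\|u\|^2$. The conditioned process is $h+\sqrt\epsilon\,\eta$, where $\eta$ is centered and Gaussian. Its covariance $G$ is the inverse of $\mathcal L$ under Eq. (3) and $u(1)=0$. Appendix A proves two sign properties.

- **(S1)** The kernel of $G$ is nonnegative.
- **(S2)** Let $V\ge0$ be analytic on $[0,1]$. If $f$ obeys Eq. (3), $\mathcal Lf=Vf$ and $f^{(m)}(0)=0$, then $f=0$.

### B. Euler–Lagrange equation and a scaling identity

The rate function is
$$I(a)=\min\{\tfrac12\|u\|^2:\ u\in\mathcal H,\ F(h+u)=a\}, \tag{5}$$
with $a>0$ for even $n$ and $a\in\mathbb R$ for odd $n$. The minimum is attained because $\mathcal H$ embeds compactly in $C^1[0,1]$. We call a minimizer $x=h+u$ an optimal path.

The gradient of $F$ in $\mathcal H$ is $g=nGx^{n-1}$. With $\kappa=\max|x'|\ge1$, we have $x^{n-1}\ge x^n\ge\frac12$ on the final interval of length $1/(2n\kappa)$. Testing against a smooth bump in that interval gives
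$$\|g\|\ge c_m\,n\,(n\kappa)^{-m-1/2},\qquad c_m>0. \tag{6}$$
Every optimal path therefore has a multiplier $\lambda$ with $u=\lambda g$, that is,
$$\mathcal Lx=n\lambda x^{n-1}. \tag{7}$$
By a *solution* we mean a pair $(x,\lambda)$ obeying Eqs. (3) and (7) and $x(1)=1$.

By Eq. (6), solutions with bounded $E$ have bounded $\lambda$, so they form a compact set in $C^{2m}\times\mathbb R$. Compactness and $g\neq0$ show that $I$ is continuous and that limits of optimal paths are optimal.

As $s$ goes from 0 to 1, $F(h+su)$ takes every value between $a_p$ and $a$. Hence $I$ increases strictly on either side of $a_p$. Moreover $\lambda$ has the sign of $a-a_p$, since otherwise the value $a$ would be reached at some $s<1$.

Write $b=x^{(m)}(0)$. For any smooth $x$ obeying Eq. (3) and any $\lambda$, integrating by parts $m$ times gives
$$\int_0^1(t-1)x'\,[\mathcal Lx-n\lambda x^{n-1}]\,dt=(2m-1)E+\lambda F-\tfrac12b^2. \tag{8}$$
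Thus every solution satisfies
$$\tfrac12b^2=(2m-1)E+\lambda a. \tag{9}$$

Set $V=n(n-1)\lambda x^{n-2}$. The linearized problem for a pair $(w,\dot\lambda)$ is
$$(\mathcal L-V)w=n\dot\lambda x^{n-1},\qquad \dot a:=n\int_0^1x^{n-1}w\,dt, \tag{10}$$
where $w$ obeys Eq. (3) and $w(1)=0$. We differentiate Eq. (8) in the direction $(w,\dot\lambda)$. The left side has zero derivative, and $\dot E=\lambda\dot a$. Therefore
$$b\,w^{(m)}(0)=2m\lambda\dot a+a\dot\lambda. \tag{11}$$
Multiplying Eq. (10) by $w$ also gives
$$Q(w):=\|w\|^2-\int_0^1Vw^2dt=\dot\lambda\,\dot a. \tag{12}$$

A solution is *nondegenerate* if Eq. (10) with $\dot a=0$ forces $(w,\dot\lambda)=0$. The implicit function theorem then gives a unique nearby solution for each nearby $a$. It is analytic in $a$, and $dE/da=\lambda$. At an optimal path $Q\ge0$ on the hyperplane $g^\perp$, and nondegeneracy means that $Q$ is positive definite there.

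### C. Uniqueness of the optimal path

For even $n$ and $a\le a_p$ we have $\lambda\le0$. Then $E-\lambda F$ is strictly convex and $Q(w)\ge\|w\|^2$, so the optimal path is unique and nondegenerate. The solution $(h,0)$ is nondegenerate for every $n$. The range $a>a_p$ is not covered by convexity, and we treat it in five steps.

*Positivity.* An optimal path has $u=Gf$ with $f=n\lambda x^{n-1}$ and $\lambda>0$. For odd $n$, (S1) gives $x\ge h$.

For even $n$, let $\tilde u=G|f|$ and $v=\tilde u\,\|u\|/\|\tilde u\|$. By (S1), $\|\tilde u\|\ge\|u\|$, so $\int|f|v=\|u\|\|\tilde u\|\ge\int fu$. If $x$ were negative somewhere, we would also have $\int|f|h>\int fh$, and hence $\int|x|^{n-1}(h+v)>\int x^n$. Convexity of $F$ would give $F(h+v)>a$ with $\|v\|=\|u\|$, contradicting the strict growth of $I$. Thus $x\ge0$, and again $x\ge h$. In particular $b>0$.

*Spectrum.* Consider any solution with $\lambda>0$ and $x\ge h$. By (S2), for each $\theta\ge0$ there is a unique $z_\theta$ obeying Eq. (3) with
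$$\mathcal Lz_\theta=\theta Vz_\theta,\qquad z_\theta^{(m)}(0)=1.$$
The function $Z(\theta)=z_\theta(1)$ is analytic and $Z(0)>0$. Its zeros $\theta_1<\theta_2<\cdots$ are the reciprocals of the eigenvalues of $GV$, which are therefore simple. Applying Eq. (4) to $z_\theta$ and $\partial_\theta z_\theta$ in both orders gives
$$Z'(\theta_j)\,\Gamma z_{\theta_j}=-\int_0^1 Vz_{\theta_j}^2dt<0.$$
The zeros are thus simple, and
$$Z\le0\ \text{ on }[\theta_1,\theta_2],\qquad \Gamma z_{\theta_2}<0. \tag{13}$$

*The value $\theta_2=1$ is impossible.* Otherwise $(z,0)$, with $z=z_{\theta_2}$, solves Eq. (10), and Eq. (11) gives $\dot a=b/(2m\lambda)>0$. Applying Eq. (4) to $x$ and $z$ in both orders then gives $\Gamma z=(n-2)\lambda\dot a\ge0$, contrary to Eq. (13).

We call a solution *regular* if $\lambda>0$, $x\ge h$ and $\theta_2>1$. An optimal path has $Q\ge0$ on a hyperplane, so $\theta_2\ge1$ by the min-max principle. Hence every optimal path with $a>a_p$ is regular.

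*Regular solutions are nondegenerate.* Suppose $\dot a=0$. If $\dot\lambda=0$, Eq. (11) and (S2) give $w=0$. Otherwise normalize $\dot\lambda=1$, so that $w^{(m)}(0)=a/b>0$. There are two cases.

- If $\theta_1>1$, then $Q(w)>0$, which contradicts Eq. (12).
- If $\theta_1\le1<\theta_2$, put $z=x+(n-2)\lambda w$. Since $(\mathcal L-V)x=-n(n-2)\lambda x^{n-1}$, we have $\mathcal Lz=Vz$. Also $z^{(m)}(0)>0$ and $z(1)=1$. Hence $Z(1)>0$, which contradicts Eq. (13).

*Continuation.* Regularity is an open condition on solutions. Indeed $x/t^m$ is positive on $[0,1]$, so nearby solutions are nonnegative, and (S1) places them above $h$.

Follow the branch through a regular solution towards smaller $a$. Since $dE/da=\lambda>0$, the branch stays in a compact set. A limit point with $a>a_p$ has $\lambda>0$, $x\ge h$ and $\theta_2\ge1$, so it is regular. The branch therefore extends down to $a_p$, where $x\ge h$ forces $(x,\lambda)\to(h,0)$.

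Only one branch passes through $(h,0)$, and nondegenerate branches cannot merge. There is thus exactly one regular solution for each $a>a_p$, and it is the optimal path.

We have proved uniqueness, nondegeneracy and analyticity on
$$\mathcal U=(0,\infty)\quad(n\text{ even}),\qquad \mathcal U=[a_p,\infty)\quad(n\text{ odd}). \tag{14}$$
On $\mathcal U$, continuing $h$ in the parameter $a$ always yields the global minimizer, and $I'=\lambda$.

## III. Pre-exponential factor for the constrained process

Appendix B shows that $F(h+\sqrt\epsilon\,\eta)$ has a continuous density $\rho$. At every $a$ where $I$ is defined, $\rho(a)>0$ and
$$\lim_{\epsilon\to0}\epsilon\ln\rho(a)=-I(a). \tag{15}$$
It also shows that wherever the optimal path is unique and nondegenerate, and so on all of $\mathcal U$,
$$\boxed{\,P(A)=\frac{e^{-I(a)/\epsilon}}{x_f^nt_f\sqrt{2\pi\epsilon\,\Delta(a)}}\,[1+O(\epsilon)]\,} \tag{16}$$
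Here $\Delta=\|g\|^2\det_{g^\perp}(1-GV)>0$ involves the Fredholm determinant of $1-GV$ compressed to $g^\perp$.

We now reduce $\Delta$ to finite matrices. Let $\mathcal D=\det(1-GV)$. When $\mathcal D\neq0$, Eq. (10) reads $w=\dot\lambda(1-GV)^{-1}g$, and Cramer's rule gives
$$\Delta=\mathcal D\,\langle g,(1-GV)^{-1}g\rangle_{\mathcal H}=\mathcal D\,\frac{da}{d\lambda}=\frac{\mathcal D}{I''(a)}. \tag{17}$$

In a shooting scheme the unknowns are $x^{(m)}(0),\dots,x^{(2m-1)}(0)$. Let $J$ be the $m\times m$ Jacobian of the final conditions with respect to these unknowns, and let $J_0$ be its value at $\lambda=0$. Let $\hat J$ be the larger Jacobian obtained by adding $\lambda$ as an input and $F$ as an output. Then
$$\mathcal D=\frac{\det J}{\det J_0},\qquad \Delta=\frac{\det\hat J}{\det J_0}. \tag{18}$$

The first equality is a Gel'fand–Yaglom formula [16]. To check it, let $G_0$ invert $\mathcal L$ with zero initial data. Let $\Phi$ map the unknowns to the corresponding polynomial, and let $\mathcal B$ evaluate the final conditions. Then
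$$G=G_0-\Phi J_0^{-1}\mathcal BG_0,\qquad J=\mathcal B(1-G_0V)^{-1}\Phi,\qquad J_0=\mathcal B\Phi.$$
The Volterra operator $G_0V$ has $\det(1-G_0V)=1$, and the remaining finite-rank determinant is $\det(J_0^{-1}J)$.

The second equality follows from the Schur complement identity $\det\hat J=\det J\cdot da/d\lambda$. It extends to $\mathcal D=0$ on replacing $V$ by $\theta V$ and letting $\theta\to1$. For $m=2$, $J$ is the matrix already evaluated in the Newton iteration of Ref. [12].

## IV. Distribution of functionals along the constrained process

### A. $n=2$

For $a>a_p$ the optimal path is $b\,z_\theta$ with $\theta=1$, so $Z(1)>0$. Together with $\theta_2>1$ and Eq. (13), this gives $\theta_1>1$. Thus $2\lambda$ always lies below the lowest eigenvalue of $\mathcal L$, which proves the selection rule of Ref. [12]. Equation (12) with $\dot a=1$ gives $I''=Q(w)>0$ for all $a>0$.

For the RAP, with $\Lambda^4=2\lambda$, Eq. (18) reproduces the harmonic determinants (compare Ref. [6]):
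$$\mathcal D=\begin{cases}6\,(1-\cos\Lambda\cosh\Lambda)/\Lambda^4,&\text{total},\\[2pt] 3\,(\sin\Lambda\cosh\Lambda-\cos\Lambda\sinh\Lambda)/(2\Lambda^3),&\text{partial}.\end{cases} \tag{19}$$

### B. $n\ge3$: large $A$

Let $\sigma^n=\max_{\|u\|=1}\int u^ndt$. Since $F(h+u)=\int u^ndt+O(1+\|u\|^{n-1})$, we obtain
$$I(a)\simeq\frac{|a|^{2/n}}{2\sigma^2} \tag{20}$$
as $a\to\infty$, and for odd $n$ also as $a\to-\infty$. This growth is sublinear while $I''(a_p)>0$. So $I''$ vanishes somewhere above $a_p$.

At such a point $w=\partial_ax$ solves $\mathcal Lw=Vw$. Since $\theta_2>1$, it is the first eigenfunction. It has one sign by (S1), and $\dot a=1$ makes it nonnegative. As in the usual turning-point argument [14], we differentiate Eq. (7) twice in $a$, multiply by $w$ and integrate:
$$I'''(a)=-n(n-1)(n-2)\lambda\int_0^1x^{n-3}w^3dt<0. \tag{21}$$
Every zero of $I''$ is therefore a downward crossing, and there is exactly one, $a_i>a_p$.

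For $a>a_i$, Eq. (12) gives $Q(w)=I''<0$. The optimal path is then a saddle point of $E-\lambda F$, and each $\lambda\in(0,I'(a_i))$ belongs to exactly two optimal paths. Both $I''$ and $\mathcal D$ change sign at $a_i$, while the prefactor in Eq. (16) stays finite.

### C. Even $n$: small $A$

Substitute $x(t)=f((1-t)/a)$. Then $a^{2m-1}[I(a)+E(h)]$ is the minimum of $\frac12\int_0^\infty[f^{(m)}]^2ds$ over functions on the half-line that vanish beyond $s=1/a$ and satisfy $f(0)=1$ and $\int f^nds=1$. For the total constraint we also require $f^{(j)}(0)=0$ for $1\le j<m$.

This minimum decreases as $a\downarrow0$. Its limit $\alpha_{m,n}$ is the infimum over all such compactly supported $f$. The limit is positive, since otherwise a minimizing sequence would converge locally to a nonzero polynomial with $\int_0^\infty f^nds\le1$. Taking $\epsilon\to0$ first and then $a\to0$, we find
$$-\ln P(A)\simeq\frac{\alpha_{m,n}\,x_f^{\,n(2m-1)+2}}{2DA^{2m-1}}. \tag{22}$$

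For $m=n=2$, convexity identifies the minimizing profiles, up to a dilation, as $e^{-s}(\cos s+\sin s)$ and $e^{-s}\cos s$. They give $\alpha_{2,2}=27/128$ for the total constraint and $27/2048$ for the partial one.

### D. Odd $n$: dynamical phase transition

For odd $n$, an excursion to negative $x$ can cancel the positive contribution near $t=1$. Hence $I(0)$ is finite, and $P(A)$ is continuous and positive at $A=0$ for all $D$ and $t_f$. The $A^{-3}$ law of Ref. [12] therefore fails for every odd $n$.

For $a<a_p$ we have $\lambda<0$, and (S1) gives $x\le h$. We call $M=-\min x$ the depth of a path. There are two ways to lower $a$: steepening the final ascent, or deepening the excursion. The following criterion shows when the passage between them is discontinuous.

Suppose that a continuous function $k$ of the solution, a level $k_1$ and a value $a_0<a_p$ have three properties:

- $k<k_1$ at $(h,0)$;
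- $k>k_1$ for every optimal path at $a_0$;
- no optimal path with $a_0\le a\le a_p$ has $k=k_1$.

Let $a_c$ be the infimum of those $a\in[a_0,a_p]$ that admit an optimal path with $k<k_1$. Limits of optimal paths are optimal, so $a_0<a_c<a_p$. For the same reason there are two optimal paths at $a_c$, one on each side of $k_1$. Perturbing each along its gradient $g$ gives
$$I(a)\le I(a_c)+\lambda_i(a-a_c)+O\big((a-a_c)^2\big),\qquad i=1,2. \tag{23}$$
If $\lambda_1\ne\lambda_2$, then $I$ has a concave corner at $a_c$, and the transition is of first order.

For the RAP the multipliers always differ, because a solution with $\lambda<0$ is determined by $(a,E,\lambda)$. To see this, note that Eq. (9) fixes $b^2$ and Eq. (4) gives $x'''(1)=n\lambda a-2E$. The first integral $\frac12x''^2-x'x'''+\lambda x^n=\frac12b^2$ gives
$$0<\tfrac12b^2-\lambda=\begin{cases}\frac12x''(1)^2,&\text{total},\\ -x'(1)\,x'''(1),&\text{partial}.\end{cases} \tag{24}$$
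In the total case $x''(1)<0$ because $x\le h$. All the Cauchy data at $t=1$ are thus fixed.

Appendix C verifies the criterion for the totally constrained RAP. It shows that **a first-order transition occurs for every odd $n\ge5$**, with
$$0.0614\le a_c<a_p\ \ (n=5),\qquad 0.0466\le a_c<a_p\ \ (n=7),\qquad \frac1{3n}\le a_c<a_p\ \ (n\ge9). \tag{25}$$
Appendix D proves a first-order transition at some $a_c\in(0,a_p)$ for every $m\ge2$, both constraints and all sufficiently large odd $n$.

Finally, we show that for the RAP, Eq. (16) holds at all but isolated values of $a<a_p$. Consider the two rescalings $x\to cx$ and $x(t)\to x(ct)$, with $\lambda$ rescaled accordingly. They change the final conditions in independent directions, since Eq. (24) gives $x''(1)\neq0$ in the total case and $x'''(1)\ne0$ in the partial case. Hence the solutions with $\lambda<0$ form an analytic curve in the space of shooting data. Its degenerate points are the critical points of $a$.

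The function $a$ is not constant on any component of this curve. If it were, $E$ would be constant too, and the component would be a circle on which $\lambda$ is injective. The critical points are therefore isolated.

By compactness, the optimal paths near any given $a<a_p$ lie on finitely many arcs. On each arc $E$ is a convergent fractional power series in the increment of $a$. Distinct arcs have different slopes $\lambda$ wherever their values of $E$ agree, so crossings cannot accumulate. Away from the critical values and the crossings, the optimal path is unique and nondegenerate, as Eq. (16) requires.

## V. Conclusions

We have obtained the short-time distribution of $\int_0^{t_f}x^ndt$ with its pre-exponential factor, for the constrained RAP and its higher-order versions. The linearized scaling identity excludes any phase transition above the typical value, and for even $n$ there is none at all. For odd $n$ the small-$A$ singularity is absent. For the totally constrained RAP with odd $n\ge5$, the optimal path jumps before $A$ reaches zero.

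Several questions remain open. We have not decided whether a transition occurs for $n=3$, or whether $a_c$ is unique. The threshold in $n$ is not explicit for the partial constraint or for $m>2$. For $m>2$, odd $n$ and general $a<a_p$, we have established only the logarithmic result (15) without further assumptions.

## Appendix A: Sign properties

We say that $f$ has pattern $(s,q)$ if it takes strictly alternating signs, starting with the sign $s$, at $q$ ordered points of $(0,1)$. By the mean value theorem, $f'$ then has pattern $(-s,q-1)$. If $f(0)=0$, a point can be added on the left, which restores the first sign $s$. If $f(1)=0$, a point can be added on the right. We apply this rule to $f,f',\dots,f^{(2m-1)}$ in turn.

Suppose $f$ obeys Eq. (3) and $f(1)=0$. The $2m$ boundary zeros compensate the $2m$ differentiations, and the length never falls below $q$. The first sign flips in the $m$ steps that have no zero at $t=0$. Hence $\mathcal Lf$ has pattern $(s,q)$. In particular, if $f$ is negative somewhere, then so is $\mathcal Lf$. This proves (S1).

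Suppose instead that $f$ obeys Eq. (3) and $f^{(m)}(0)=0$. The length behaves in the same way, but there are only $m-1$ flips. So $\mathcal Lf$ has pattern $(-s,q)$. If $\mathcal Lf=Vf$ with $V\ge0$, then $f$ has both patterns $(s,q)$ and $(-s,q)$. Placing the earlier of the two first points in front of the other sequence gives a pattern of length $q+1$. A nonzero analytic function has a longest pattern, so $f=0$. This proves (S2).

## Appendix B: Short-time expansion of the density

We use three standard facts about Gaussian measures [17,18].

- Fernique's theorem: $\langle e^{\delta|\eta|^2}\rangle<\infty$ for a continuous norm $|\cdot|$ and small $\delta>0$.
- For a closed set $C$ of continuous paths, $\limsup\epsilon\ln\mathrm{Prob}(h+\sqrt\epsilon\,\eta\in C)\le-\inf_{h+u\in C}\frac12\|u\|^2$.
- Let $\Theta$ be a smooth weight, and let $\|\nabla F\|^{-1}$ have all moments. Then the law of $F$ weighted by $\Theta$ has the continuous density
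$$\rho_\Theta(a)=\big\langle\mathbf 1_{F>a}\,\operatorname{div}\big(\Theta\,\nabla F/\|\nabla F\|^2\big)\big\rangle, \tag{B1}$$
where $\nabla$ and $\operatorname{div}$ are the Malliavin gradient and divergence with respect to $\eta$.

Equation (6) supplies the required moments, because $\max|x'|$ has Gaussian tails. Taking $\Theta=1$ shows that $\rho$ is continuous. For the cutoffs used below, the divergence in Eq. (B1) vanishes outside the support of $\Theta$, and its moments are bounded by powers of $1/\epsilon$. Hölder's inequality then gives
$$\limsup_{\epsilon\to0}\epsilon\ln\rho_\Theta(a)\le-\inf\{\tfrac12\|u\|^2:\ h+u\in\operatorname{supp}\Theta\}. \tag{B2}$$
A narrow cutoff in $F-a$ yields the upper bound in Eq. (15).

Now fix an optimal path, and write it as $h+Re$ with $e=g/\|g\|$ and $R=\lambda\|g\|$. Decompose $\sqrt\epsilon\,\eta=re+\zeta$. Here $r$ is Gaussian with variance $\epsilon$ and is independent of $\zeta=\sqrt\epsilon\,\eta_\perp$. Let $|\cdot|$ be the $L^{2n}$ norm.

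For small $|\zeta|$, the equation $F(h+re+\zeta)=a$ has a unique root $r(\zeta)$ near $R$, and this root is analytic in $\zeta$. Since $F$ has no term linear in $\zeta$ at the optimal path,
$$\tfrac12r(\zeta)^2=I(a)-\tfrac12\int_0^1V\zeta^2dt+O(|\zeta|^3). \tag{B3}$$

Choose a smooth cutoff $\chi=\chi_1(r-R)\,\chi_2(|\zeta|^{2n})$ that equals one near the optimal path. Take the support of $\chi_2$ so small that $\chi_1=1$ at the root. Integrating over $r$ gives
$$\rho_\chi(a)=\frac1{\sqrt{2\pi\epsilon}}\left\langle\chi_2\,\frac{e^{-r(\zeta)^2/2\epsilon}}{\partial_rF}\right\rangle,\qquad \partial_rF=\|g\|+O(|\zeta|). \tag{B4}$$
This is positive for every $\epsilon$. Restricting the average to $|\eta_\perp|\le1$ gives the lower bound in Eq. (15).

If the path is nondegenerate, the eigenvalues of $GV$ compressed to $g^\perp$ are below one. Then
$$\Big\langle e^{\frac12\int V\eta_\perp^2dt}\Big\rangle={\det}_{g^\perp}(1-GV)^{-1/2},$$
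and the average stays finite when the exponent is multiplied by a factor slightly above one.

On a small enough support, the remainder in Eq. (B3) divided by $\epsilon$ is at most $\delta|\eta_\perp|^2$. Fernique's theorem and Hölder's inequality then justify expanding Eq. (B4) in $\sqrt\epsilon$. The term of order $\sqrt\epsilon$ is odd in $\eta_\perp$ and averages to zero. This gives the right side of Eq. (16).

If the optimal path is also unique, let $\Theta$ be $1-\chi$ times a narrow cutoff in $F-a$. By compactness, the infimum in Eq. (B2) is strictly larger than $I(a)$. The remaining contribution is therefore exponentially smaller, and Eq. (16) follows.

## Appendix C: Transition for the totally constrained RAP

Here $h=3t^2-2t^3$ and $n\ge5$ is odd. We put $p=n-1$ and $\nu=-n\lambda>0$, so that $x''''=-\nu x^p\le0$. We first bound $\nu$ from above for shallow optimal paths. We then show that a solution with $k=k_1$ would be shallow and would exceed that bound.

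*Upper bound on $\nu$.* Take a trial path that descends to $-M_*$ at $t=2/5$ and then rises to 1, each piece being an affine copy of $h$. It has
$$E=6\Big[\big(\tfrac52\big)^3M_*^2+\big(\tfrac53\big)^3(1+M_*)^2\Big],\qquad a_0:=F=\tfrac35\int_0^1[(1+M_*)h-M_*]^ndt-\tfrac25M_*^n\int_0^1h^ndt.$$
The odd moments of $2h-1$ vanish. Its moments of order 2, 4 and 6 are $17/35$, $1801/5005$ and $0.29769\ldots$ These give the bounds $E<E_*$ and the bounds on $a_0$ in the following table.

| $n$ | $M_*$ | $E_*$ | $a_0$ | $a_1$ | $3nE_*/a_1$ |
|---|---|---|---|---|---|
| 5 | 3/4 | 138 | $<0.0608$ | 0.0614 | $<33714$ |
| 7 | 9/10 | 177 | $<0.01$ | 0.0466 | $<79765$ |
| $\ge9$ | 1 | 205 | $<0$ | $1/(3n)$ | $1845\,n^2$ |

For any admissible path with $E\le E_*$, the Cauchy–Schwarz inequality gives $x(1-s)\ge1-(2E_*/3)^{1/2}s^{3/2}$. Hence
$$a\ge\beta_n(2E_*/3)^{-1/3}-M^n,\qquad \beta_n=\int_0^1(1-s^{3/2})^nds=\prod_{j=1}^n\frac{3j}{3j+2}.$$
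We have $\beta_5>0.27845$, $\beta_7>0.2288$ and $\beta_9>0.1966$, and $n\beta_n$ increases with $n$. So $M<0.181$ implies $a\ge a_1>a_0$. In particular $a_p\ge a_1$.

All optimal paths with $a_0\le a\le a_p$ have $E\le E_*$, and Eq. (9) gives $\nu a\le3nE$. These paths therefore satisfy
$$M<0.181\quad\Longrightarrow\quad a\ge a_1\ \text{ and }\ \nu\le3nE_*/a_1. \tag{C1}$$

*The function $k$.* The ratio $x'(t)/t$ is concave, since it is the mean of the concave function $x''$ over $[0,t]$. It equals $b$ at $t=0$ and vanishes at $t=1$. If $b\ge0$, the path is increasing and $M=0$, and we set $k=0$.

If $b<0$, the path first decreases and then increases, with one zero in $(0,1)$. It lies below its cubic Taylor polynomial at $t=0$. We can therefore write $x(t)=y(Tt)/Y$, with $T>1$ and $Y=y(T)>0$, where
$$y=y_0-k\,\mathcal Ky^p,\qquad y_0(\tau)=\tau^2(\tau-1),\qquad \mathcal Kf(\tau)=\frac16\int_0^\tau(\tau-s)^3f(s)\,ds. \tag{C2}$$
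This defines $k$, and $\nu=kY^{p-1}T^4$. Since $|b|=2T^2/Y$, we have $k\le\nu(|b|/2)^{p-1}$, so $k$ is continuous at $b=0$.

*Bounds for $0<k\le k_1$.* Put $L=1.02$ and $\gamma(\tau)=\tau^2(1-\tau/L)_+$, where the subscript $+$ denotes the positive part. In terms of Euler's beta function, define
$$N=k_1\int_0^L\gamma^pd\tau=k_1L^{2p+1}B(2p+1,p+1).$$
Our choices of $k_1$ will give $N\le1.858$. Under the normalized weight $\gamma^p$, the $j$th moment of $1-\tau/L$ is $\prod_{i=1}^j(p+i)/(3p+1+i)$. For $j=1,2,3$ it is at most $5/14$, $1/7$ and $1/16$, with equality at $p=4$.

We claim that $|y|\le\gamma$ wherever $y\le0$. This is equivalent to $k\mathcal Ky^p\le(1-1/L)\tau^3=\tau^3/51$, which holds near $\tau=0$. As long as it holds, $\tau\le L$ and
$$k\mathcal Ky^p\le N\tau^3/96<\tau^3/51.$$
So it cannot fail while $y\le0$. In particular $M\le4L^2/(27Y)<0.1542/Y$.

Suppose that $ky^p\le k_2y_0^p$ wherever $y>0$. The choice $k_2=k_1$ is always allowed, because $y\le y_0$. Then
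$$\underline y=y_0-\mathcal K\big[k_1\gamma^p+k_2(y_0)_+^p\big]$$
satisfies $\underline y\le y$ and $\underline y'\le y'$ on $[0,T]$. Moreover $\underline y'/\tau$ is concave and $\underline y'(1)\ge1-N/2>0$.

If $\underline y'(T_1)>0$ for some $T_1>1$, then $y'$ cannot vanish on $[1,T_1]$. Hence
$$T>T_1,\qquad Y\ge\underline y(T_1). \tag{C3}$$
For $T_1\le1.53=3L/2$, the moments above give
$$k_1(\mathcal K\gamma^p)'(T_1)\le\tfrac38L^2N<0.3902\,N,\qquad k_1\mathcal K\gamma^p(T_1)\le\tfrac{25}{224}L^3N<0.11844\,N. \tag{C4}$$

*The case $n=5$.* Take $k_1=10^4$ and $T_1=1.53$. Then $N=10^4L^9/6435<1.858$. On $[0,1]$ we have $y^4\ge y_0^4$. So for $\tau=1+r\ge1$,
$$y\le y_0-\frac{k\,q(r)}{38610},\qquad q(r)=r^3+\tfrac{15}{14}r^2+\tfrac37r+\tfrac1{16}.$$
The cubic $q(r)-0.59\,r(1+r)^2$ has its minimum over $r\ge0$ near $r=0.461$, where it exceeds $0.005$. Thus $y\le(1-0.59k/38610)\,y_0$ for $\tau\ge1$. The function $k(1-0.59k/38610)^4$ increases on $[0,k_1]$ and stays below 5152, so we may take $k_2=5152$.

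Expanding $y_0^4=r^4(1+r)^8$ gives
$$\big(\mathcal K(y_0)_+^4\big)'(T_1)=\sum_{j=0}^8\binom8j\frac{0.53^{\,7+j}}{(5+j)(6+j)(7+j)}<6.15\times10^{-4},$$
$$\mathcal K(y_0)_+^4(T_1)=\sum_{j=0}^8\binom8j\frac{0.53^{\,8+j}}{(5+j)(6+j)(7+j)(8+j)}<3.27\times10^{-5}.$$
Consequently
$$\underline y'(T_1)>3.9627-0.725-3.169>0,\qquad \underline y(T_1)>1.2406-0.2201-0.1685=0.852.$$
By Eq. (C3), $M<0.181$ for all $k\le k_1$. At $k=k_1$ we get $\nu>10^4\times0.852^3\times1.53^4>33890$, which contradicts Eq. (C1).

*The case $n\ge7$.* Take $T_1=3/2$ and
$$k_1=k_2=120\,\Pi\,(8/9)^{n-2},\qquad \Pi=n\big(n-\tfrac13\big)\big(n-\tfrac23\big).$$
For $n=7$, $B(13,7)=1/352716$ gives $N<0.073$. Each step $n\to n+2$ multiplies $N$ by less than $2.2\times(8/9)^2\times0.1542^2<1/20$.

The arithmetic–geometric mean inequality gives $y_0(\frac32-s)\le\frac98(1-\frac{10}9s)^3$ for $0\le s\le\frac12$. Integrating this bound and using Eq. (C4), we find
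$$\underline y'(T_1)\ge3.75-3.645-0.3902N>0,$$
$$\underline y(T_1)\ge\frac98\Big(1-\frac{2.916}{3n+1}-0.106N\Big)\ge\frac98\Big(1-\frac1n\Big).$$
Again $M<0.181$ for all $k\le k_1$. At $k=k_1$,
$$\nu\ge607.5\,\Pi\,(1-1/n)^{n-2}.$$
This exceeds $83000$ for $n=7$. For $n\ge9$ it exceeds $607.5\,n^3/e>1845\,n^2$. Both values contradict Eq. (C1).

In all cases, no optimal path with $a_0\le a\le a_p$ has $k=k_1$, and those with $k<k_1$ have $a\ge a_1>a_0$. The criterion of Sec. IV D applies and gives Eq. (25).

## Appendix D: Transition for large odd $n$

Let $c_*>0$ be the minimum of $\frac12\|u\|^2$ over paths of depth at least one. We call the minimizers *touching paths*. A touching path reaches $-1$ at some $t_0\in(0,1)$ and has the least norm under that single linear condition. It therefore equals $h-cG(\cdot,t_0)$ with $c>0$, and it satisfies $x'(t_0)=0$. It is not a polynomial.

Increasing $c$ slightly gives a path with $F\to-\infty$ as $n\to\infty$. Hence $I(a)\le c_*+o(1)$ uniformly on $[0,a_p]$. The optimal paths on this interval are thus bounded in $h+\mathcal H$, and Eq. (6) shows that $|\lambda|$ grows at most as a power of $n$.

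Consider a subsequential $C^1$ limit of such paths as $n\to\infty$. If its depth is at least one, it is a touching path. Otherwise $x\le h$ implies $n\lambda x^{n-1}\to0$ locally uniformly on $[0,1)$. The limit is then an admissible polynomial of degree below $2m$ with $\frac12\|u\|^2\le c_*$.

These polynomials form a compact set that contains no touching path. Their largest depth $M_1$ is therefore below one. Fix $M_0\in(M_1,1)$. For large $n$, no optimal path with $0\le a\le a_p$ has depth $M_0$.

On the interval used for Eq. (6) we have $x^n\ge\frac12$. So the optimal paths of depth below $M_0$ have $a\ge c'/n-M_0^n>0$ for some $c'>0$. The criterion of Sec. IV D now applies with $k=M$, $k_1=M_0$ and $a_0=0$. It gives a shallow and a deep optimal path at some $a_c\ge c'/(2n)$.

It remains to show that their multipliers differ. We pass to any subsequence along which both paths converge. The deep path tends to a touching path, so $I(a_c)\to c_*$. Near $t=0$ the right side of Eq. (7) tends to zero uniformly, so $b$ converges for both paths.

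For a touching path, $\mathcal Lx=-c\,\delta(t-t_0)$ and $x'(t_0)=0$. Equation (8) with $\lambda=0$ then gives $\frac12b^2=(2m-1)E$. By Eq. (9), $\lambda_{\rm deep}\,a_c\to0$.

For the total constraint the only admissible polynomial is $h$, so the shallow path tends to $h$. Equation (9) gives $\lambda_{\rm shallow}\,a_c\to-(2m-1)c_*\ne0$.

For the partial constraint $h'(1)>0$, and $0\le h-x\le C(1-t)$ with $C$ independent of $n$. The shallow path therefore satisfies
$$2I(a_c)=n|\lambda|\int_0^1x^{n-1}(h-x)\,dt\le n|\lambda|\left[C\int_0^1(1-t)h^{n-1}dt+2M_0^{n-1}\right]\le\frac{C'|\lambda|}{n}.$$
So $|\lambda_{\rm shallow}|\,a_c$ stays bounded away from zero.

In both cases the two multipliers differ for all sufficiently large odd $n$, and Eq. (23) gives the corner.
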